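\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{From Tracy-Widom to Gumbel with a first moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Allez and Dumaz on the stochastic Airy operator
at high temperature: as $\beta\to0$, the explosion times of the Riccati diffusion become
Poissonian and the rescaled Tracy-Widom $\beta$ law tends to the Gumbel law.
The number of explosions is bounded below, path by path, by a sum of independent Bernoulli
variables. The IMS localization formula shows that the two quantities have asymptotically
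the same mean, so they are equal with high probability.
The only computation on the diffusion is the classical one of its mean explosion time in the
stationary case. The argument covers the whole half-line at once, and it also yields the joint
Poisson limit of the bottom eigenvalues, due to Dumaz and Labb\'e.
\end{abstract}

\maketitle

\section{Introduction}

The tridiagonal matrices of Dumitriu and Edelman \cite{DE} realize the Gaussian
$\beta$-ensemble for every inverse temperature $\beta>0$.
Following a proposal of Edelman and Sutton \cite{ES}, Ram\'irez, Rider and Vir\'ag \cite{RRV}
showed that the edge of their spectrum is described in the limit by the eigenvalues
$\Lambda_0^\beta<\Lambda_1^\beta<\cdots$ of the {\it stochastic Airy operator}
\begin{equation*}
\mathcal H_\beta=-\frac{d^2}{dt^2}+t+\frac{2}{\sqrt\beta}\,B'(t)
\end{equation*}
on $\R_+$, where $B$ is a Brownian motion and the boundary condition at $0$ is Dirichlet.
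The Tracy-Widom $\beta$ law is the law of $TW(\beta):=-\Lambda_0^\beta$.

Allez and Dumaz \cite{AD} found that this law turns into the Gumbel law as $\beta\to0$.
Eigenvalues are counted by the explosions of a Riccati diffusion, and their main result is that
the rescaled explosion times converge to a Poisson point process.
They first prove an exponential limit for the exit time from a stationary well, uniformly over
a range of starting points. They then squeeze the Riccati diffusion between stationary ones
along a random subdivision, and control its position at the subdivision times with an
occupation time bound based on the path estimates of \cite{DV}.
The convergence obtained is vague convergence on $\R_+$; to pass to the total number of
explosions, one must also exclude very late ones.
Dumaz and Labb\'e \cite{DL} did this with further estimates on the paths. They also proved
the joint Poisson limit of the eigenvalues, conjectured in \cite{AD}, and described the
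eigenfunctions.

In this paper we prove these limit theorems for the explosion times and the eigenvalues
(we do not study the eigenfunctions) without ever locating the diffusion.
Cut $\R_+$ into blocks of length $\beta^{-1/2}$ and fix a level $\ell$ near the bottom of the
spectrum. Let $K_j$ be the number of explosions in the $j$th block, and let $\xi_j$ be the
indicator that this block, with Dirichlet conditions, has an eigenvalue below $\ell$.
The $\xi_j$ are independent and $K_j\geq\xi_j$. Hence
\begin{equation}\label{idea}
\P[K_j\neq\xi_j\text{ for some }j]\leq \E\sum_jK_j-\E\sum_j\xi_j\,,
\end{equation}
and it is enough to see that two expectations have the same limit.
Both are estimated through one deterministic inequality, which compares a long interval
with overlapping blocks. The exponential exit law, the occupation time bound, the path
estimates and the separate study of late times are no longer needed.

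The ingredients are classical. Reduction to independent blocks is the usual route to Poisson
statistics \cite{Mol,Min}, and it is used for the present operator in \cite{DL}, where it is
justified by the analysis of the diffusions.
The deterministic inequality comes from the IMS formula \cite[Lemma 3.1]{Simon}. It was applied
to random potentials in \cite{GK} and to white noise in \cite{CZ}; a similar localization
gives tail bounds for tridiagonal matrices in \cite[Appendix A]{BX}.
Eigenvalues of one box are related to the density of states in \cite{GeKl}, under localization
and Minami estimates, and in \cite{MZ}, on the logarithmic scale.
The renewal structure of the stationary problem goes back to \cite{FL,Hal,FN} and underlies
the extreme value results of \cite{McK,Tex}.
The mean number of eigenvalues that we find was predicted by a perturbative computation in
\cite[Section 4.3]{AD}.
What we add is the observation that the IMS bound is sharp enough to make the right hand
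side of \eqref{idea} vanish.

The paper is laid out as follows. Section \ref{review} recalls the basic properties of the
operator and proves the deterministic inequality. Section \ref{stationary} treats one block in
the stationary case. The limit theorems are stated and proved in Section \ref{results}.
The mean explosion time is computed in the appendix.

\section{Stochastic Airy operator: Counting eigenvalues}\label{review}

\subsection{Definitions and standard facts}

For $\beta\geq0$, let
\begin{equation*}
\mathcal L_\beta:=-\frac{d^2}{dt^2}+\frac\beta4\,t+B'(t)\,.
\end{equation*}
When $\beta>0$, Brownian scaling shows that its Dirichlet eigenvalues
$L_0^\beta<L_1^\beta<\cdots$ on $\R_+$ satisfy
\begin{equation}\label{scaling}
(L_k^\beta)_{k\geq0}\stackrel{(d)}{=}(\beta/4)^{2/3}\,(\Lambda_k^\beta)_{k\geq0}\,.
\end{equation}
On a bounded open interval $I\subset\R_+$, the operator with Dirichlet conditions is defined by
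the quadratic form
\begin{equation}\label{form}
Q_\beta(f):=\int (f')^2\,dt+\frac\beta4\int t\,f^2\,dt-\int B\,(f^2)'\,dt\,,
\qquad f\in H^1_0(I)\,.
\end{equation}
Functions are real and are extended by $0$ outside $I$, and $\|\cdot\|$ is the $L^2$ norm.
We write $N_\beta(I,\ell)$ for the number of eigenvalues on $I$ that are strictly less than
$\ell$. The {\it Riccati diffusion} is the solution of
\begin{equation}\label{riccati}
dZ_\ell(t)=\Big(\frac\beta4\,t-\ell-Z_\ell(t)^2\Big)dt+dB(t)\,,\qquad Z_\ell(0)=+\infty\,,
\end{equation}
restarted from $+\infty$ at each explosion to $-\infty$.

We use three facts from the construction of the operator at fixed $\beta$; see
\cite[Sections 2 and 3]{RRV} for $\beta>0$ and \cite{FN} for $\beta=0$. They hold almost surely.
\begin{itemize}
\item[(F1)] {\it Min-max principle.} The spectrum on a bounded interval $I$ is discrete and
bounded below. The number $N_\beta(I,\ell)$ is the largest dimension of a subspace of $H_0^1(I)$
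whose nonzero elements satisfy $Q_\beta(f)<\ell\|f\|^2$. If $f\in H^1_0(I)$ is orthogonal to the
first $N_\beta(I,\ell)$ eigenfunctions, then $Q_\beta(f)\geq\ell\|f\|^2$.
\item[(F2)] {\it Sturm oscillation.} $N_\beta((0,s),\ell)$ is the number of explosions of
$Z_\ell$ in $(0,s)$.
\item[(F3)] {\it Exhaustion.} If $\beta>0$, the eigenvalue of index $k$ on $(0,s)$ decreases to
$L_k^\beta$ as $s\to\infty$. Thus $\#\{k:L_k^\beta<\ell\}$ is the total number of explosions
of $Z_\ell$.
\end{itemize}

The form \eqref{form} depends only on the increments of $B$ in $I$. Disjoint intervals therefore
have independent spectra, and the law of $N_0(I,\ell)$ is unchanged when $I$ is translated.
By (F1), for $0\leq s<s'<s''$,
\begin{gather}
N_\beta((s,s'),\ell)+N_\beta((s',s''),\ell)\leq N_\beta((s,s''),\ell)\,,\label{super}\\
N_0\Big((s,s'),\ell-\frac\beta4s'\Big)\leq N_\beta((s,s'),\ell)
\leq N_0\Big((s,s'),\ell-\frac\beta4s\Big)\,.\label{freeze}
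\end{gather}
For \eqref{super}, take the direct sum of two subspaces with disjoint supports.
For \eqref{freeze}, bound $t$ by $s'$ or by $s$ in \eqref{form}.

\subsection{Overlapping blocks}

Inequality \eqref{super} can be reversed if the blocks overlap and the level is raised a little.

\begin{lemma}\label{ims}
Let $0<R\leq T$ and $\delta:=\pi^2/(4R^2)$. For all $\beta\geq0$, $\ell\in\R$ and $k\geq1$,
\begin{equation*}
N_\beta((0,kT),\ell)\leq\sum_{j=0}^{k-1}N_\beta(I_j^+,\ell+\delta)\,,
\qquad\text{where } I_j^+:=(jT,(j+1)T+R)\,.
\end{equation*}
\end{lemma}

\begin{proof}
Define Lipschitz functions $\chi_0,\chi_1,\dots$ on $\R_+$ as follows. For $j\geq1$ and
$t\in[jT,jT+R]$, set
\begin{equation*}
\chi_{j-1}(t)=\cos\frac{\pi(t-jT)}{2R}\,,\qquad\chi_j(t)=\sin\frac{\pi(t-jT)}{2R}\,.
\end{equation*}
Where it is not yet defined, $\chi_j$ equals $1$ on $[jT,(j+1)T]$ and $0$ elsewhere.
Then $\sum_j\chi_j^2=1$ and $\sum_j(\chi_j')^2\leq\delta$ almost everywhere.

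Let $f\in H_0^1((0,kT))$. We have $\chi_jf\in H_0^1(I_j^+)$, and $\chi_jf=0$ for $j\geq k$.
Since $\sum_j\chi_j\chi_j'=0$,
\begin{equation*}
\sum_j(\chi_jf)^2=f^2\,,\qquad\sum_j\big((\chi_jf)'\big)^2=(f')^2+f^2\sum_j(\chi_j')^2\,.
\end{equation*}
The last two terms of \eqref{form} are linear in $f^2$, so
\begin{equation}\label{ims.form}
\sum_jQ_\beta(\chi_jf)\leq Q_\beta(f)+\delta\|f\|^2\,.
\end{equation}
Now take a subspace of $H^1_0((0,kT))$ of dimension greater than
$\sum_{j<k}N_\beta(I_j^+,\ell+\delta)$. Counting linear conditions, it contains some $f\neq0$
such that, for each $j<k$, the function $\chi_jf$ is orthogonal to the first
$N_\beta(I_j^+,\ell+\delta)$ eigenfunctions on $I_j^+$.
Then $Q_\beta(\chi_jf)\geq(\ell+\delta)\|\chi_jf\|^2$ for all $j$, and \eqref{ims.form} gives
$Q_\beta(f)\geq\ell\|f\|^2$. We conclude by (F1).
\end{proof}

\section{One block in the stationary case}\label{stationary}

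In this section $\beta=0$. By the strong Markov property, the explosion times of $Z_\ell$ then
form a renewal process. Let $\zeta$ be the first of them. Its mean is given by the
Frisch-Lloyd formula \cite{FL,Hal,FN}, whose proof is recalled in Appendix \ref{appendix}.

\begin{lemma}\label{mean}
For every $\ell\in\R$,
\begin{equation}\label{FL}
\E[\zeta]=\sqrt{2\pi}\int_0^\infty\exp\Big(-2\ell v-\frac{v^3}6\Big)\frac{dv}{\sqrt v}\,.
\end{equation}
The function $J(\ell):=1/\E[\zeta]$ is increasing, and
\begin{equation}\label{tail}
\int_{-\infty}^\ell J(u)\,du\sim\frac1{4\pi}\exp\Big(-\frac83|\ell|^{3/2}\Big)
\qquad\text{as }\ell\to-\infty\,.
\end{equation}
\end{lemma}

The rate $J$ describes the limit of infinitely long intervals. Lemma \ref{ims} lets us bring it
down to a block much shorter than $\E[\zeta]$.

\begin{proposition}\label{block}
Let $0<2R\leq T$ and $\delta=\pi^2/(4R^2)$. For any interval $I$ of length $T$ and any
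$\ell\in\R$,
\begin{equation*}
\frac{(T-R)\,J(\ell-\delta)}{1+T J(\ell)}\leq\P[N_0(I,\ell)\geq1]\leq\E[N_0(I,\ell)]
\leq TJ(\ell)\,.
\end{equation*}
\end{proposition}

\begin{proof}
We may take $I=(0,T)$. Set $n(s,\ell):=\E[N_0((0,s),\ell)]$. By (F2) and the elementary renewal
theorem, $n(s,\ell)/s\to J(\ell)$ as $s\to\infty$.
Take expectations in \eqref{super}, and in Lemma \ref{ims} applied with $T-R$ and $\ell-\delta$
in place of $T$ and $\ell$. This gives
\begin{equation*}
n(k(T-R),\ell-\delta)\leq k\,n(T,\ell)\leq n(kT,\ell)\,.
\end{equation*}
Dividing by $k$ and letting $k\to\infty$, we find that $n:=n(T,\ell)$ satisfies
\begin{equation}\label{sandwich}
(T-R)\,J(\ell-\delta)\leq n\leq TJ(\ell)\,.
\end{equation}
Let $p:=\P[N_0(I,\ell)\geq1]=\P[\zeta<T]$, so that $p\leq n$.
If there are $k$ explosions in $I$, then each of the first $k$ waiting times is less than $T$.
Hence $n\leq\sum_{k\geq1}p^k$, that is, $p\geq n/(1+n)$. Now use \eqref{sandwich}.
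\end{proof}

\section{The bottom of the spectrum when $\beta\to0$}\label{results}

\subsection{Explosion times and minimal eigenvalues}

From now on $0<\beta\leq1/16$. We use the centering and scaling of \cite{AD}:
\begin{equation*}
a:=\Big(\frac38\ln\frac1{\pi\beta}\Big)^{2/3},\qquad
\kappa:=2\cdot3^{1/3}\Big(\ln\frac1\beta\Big)^{1/3},\qquad
\ell_\beta(x):=-a+\frac x\kappa\,.
\end{equation*}
For $x\in\R$, let $\zeta_1<\zeta_2<\cdots$ be the explosion times of $Z_{\ell_\beta(x)}$. Let
$\nu_{\beta,x}$ be the measure on $\R_+$ with a unit mass at each of the points
\begin{equation*}
\frac{\beta\kappa}4\,\zeta_k=\beta\Big(\frac38\ln\frac1\beta\Big)^{1/3}\zeta_k\,.
\end{equation*}
The same Brownian motion is used for all $x$. Let $\Pi$ be a Poisson point process on
$\R\times\R_+$ with intensity $e^xe^{-t}\,dx\,dt$, and put
$D(x,t):=(-\infty,x)\times[t,\infty)$. This quadrant has intensity $e^{x-t}$.

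\begin{theorem}\label{th.poisson}
As $\beta\to0$, in the sense of finite dimensional distributions,
\begin{equation}\label{fdd}
\big(\nu_{\beta,x}[t,\infty)\big)_{x\in\R,\,t\geq0}\Longrightarrow
\big(\Pi(D(x,t))\big)_{x\in\R,\,t\geq0}\,.
\end{equation}
For each $x$, the measure $\nu_{\beta,x}$ converges in law to a Poisson point process on $\R_+$
with intensity $e^xe^{-t}\,dt$. This holds for the weak topology on finite measures, and hence
for the vague topology.
\end{theorem}

The second assertion contains \cite[Theorem 4.1]{AD}. Since \eqref{fdd} includes the total mass,
we can read off the eigenvalues. The next statement consists of \cite[Theorem 4.2]{AD} and the
eigenvalue part of \cite[Theorem 1]{DL}.

\begin{theorem}\label{th.gumbel}
As $\beta\to0$, the random variable
\begin{equation*}
2\cdot3^{1/3}\Big(\ln\frac1\beta\Big)^{1/3}
\left[\Big(\frac\beta4\Big)^{2/3}TW(\beta)-\Big(\frac38\ln\frac1{\pi\beta}\Big)^{2/3}\right]
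\end{equation*}
converges in law to the Gumbel distribution $e^{-x}\exp(-e^{-x})\,dx$.
Moreover, the finite dimensional distributions of $(\kappa(L_k^\beta+a))_{k\geq0}$ converge to
those of the ordered points of a Poisson point process on $\R$ with intensity $e^x\,dx$.
In particular, for all $k\geq0$ and $x\in\R$,
\begin{equation*}
\P[L_k^\beta\leq\ell_\beta(x)]\longrightarrow1-e^{-e^x}\sum_{i=0}^k\frac{e^{ix}}{i!}\,.
\end{equation*}
\end{theorem}

\begin{proof}
By (F3), $\kappa(L_k^\beta+a)<x$ if and only if $\nu_{\beta,x}[0,\infty)\geq k+1$.
So \eqref{fdd} with $t=0$ gives the convergence of the joint distribution functions, and their
limits are continuous. By \eqref{scaling}, the variable in the first display has the law of
$-\kappa(L_0^\beta+a)$, and
\begin{equation*}
\P[-\kappa(L_0^\beta+a)\leq x]=\P\big[\nu_{\beta,-x}[0,\infty)=0\big]
\longrightarrow\exp(-e^{-x})\,.\qedhere
\end{equation*}
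\end{proof}

\subsection{Proof of Theorem \ref{th.poisson}}

All limits are as $\beta\to0$. Choose
\begin{equation*}
T:=\beta^{-1/2},\qquad R:=\beta^{-1/4},\qquad\delta:=\frac{\pi^2}{4R^2}\,,\qquad
h:=\frac{\beta T}4\,,
\end{equation*}
and let $I_j:=(jT,(j+1)T)$ for $j\geq0$. The linear potential increases by $h$ across one block.
We have $2R\leq T$ and $R/T\to0$. Both $\delta$ and $h$ are $O(\sqrt\beta)$, which is negligible
on the scale $1/\kappa$ of the eigenvalues.

\medskip
\noindent{\it Step 1: a Riemann sum.}
Set $S(u):=T\sum_{j\geq0}J(u-jh)$. We claim that, for fixed $x$,
\begin{equation}\label{riemann}
u=\ell_\beta(x)+O(\sqrt\beta)\quad\text{implies}\quad S(u)\to e^x\,.
\end{equation}
As $J$ is increasing and $T/h=4/\beta$,
\begin{equation*}
\frac4\beta\int_{-\infty}^uJ\leq S(u)\leq\frac4\beta\int_{-\infty}^{u+h}J\,.
\end{equation*}
Since $4\sqrt a\sim\kappa$ and $\kappa(u+a)\to x$, Taylor's formula gives
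\begin{equation*}
\frac83|u|^{3/2}=\frac83a^{3/2}-4\sqrt a\,(u+a)+o(1)=\ln\frac1{\pi\beta}-x+o(1)\,,
\end{equation*}
and the same holds for $u+h$. So \eqref{riemann} follows from \eqref{tail}.

In the next two steps $x$ is fixed and $\ell:=\ell_\beta(x)$. By \eqref{riemann},
\begin{equation}\label{small}
TJ(\ell)=S(\ell)-S(\ell-h)\to0\,.
\end{equation}

\medskip
\noindent{\it Step 2: the independent blocks.}
Let $\lambda_j$ be the lowest eigenvalue of $\mathcal L_\beta$ on $I_j$, and set
\begin{equation*}
\xi_j(x):=\mathbf 1_{\{\lambda_j<\ell\}}=\mathbf 1_{\{N_\beta(I_j,\ell)\geq1\}}\,,\qquad
p_j(x):=\E[\xi_j(x)]\,.
\end{equation*}
By \eqref{freeze}, Proposition \ref{block} and the monotonicity of $J$,
\begin{equation*}
\frac{(T-R)\,J(\ell-\delta-(j+1)h)}{1+TJ(\ell)}\leq p_j(x)\leq TJ(\ell-jh)\,.
\end{equation*}
For $t\geq0$, let $j_t:=\lceil t/(\kappa h)\rceil$. Summing over $j\geq j_t$ yields
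\begin{equation*}
\frac{1-R/T}{1+TJ(\ell)}\,S(\ell-j_th-\delta-h)\leq\sum_{j\geq j_t}p_j(x)\leq S(\ell-j_th)\,.
\end{equation*}
Now $\ell-j_th=\ell_\beta(x-t)+O(h)$. By \eqref{riemann} and \eqref{small},
\begin{equation}\label{means}
\sum_{j\geq j_t}p_j(x)\to e^{x-t}\qquad\text{and}\qquad\sup_{j\geq0}p_j(x)\to0\,.
\end{equation}

\medskip
\noindent{\it Step 3: the blocks account for all the explosions.}
Let $K_j$ be the number of explosions of $Z_\ell$ in $[jT,(j+1)T)$. By (F2) and \eqref{super},
\begin{equation*}
K_j=N_\beta((0,(j+1)T),\ell)-N_\beta((0,jT),\ell)\geq N_\beta(I_j,\ell)\geq\xi_j(x)\,,
\end{equation*}
where the empty interval counts for $0$. In the other direction, we apply Lemma \ref{ims} with
$k\to\infty$, then \eqref{freeze}, then the last inequality of Proposition \ref{block} for
intervals of length $T+R$:
\begin{equation*}
\E\sum_{j\geq0}K_j\leq\sum_{j\geq0}\E\big[N_0(I_j^+,\ell+\delta-jh)\big]
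\leq\Big(1+\frac RT\Big)S(\ell+\delta)\,.
\end{equation*}
The differences $K_j-\xi_j(x)$ are nonnegative integers. Hence, by \eqref{riemann} and by
\eqref{means} with $t=0$,
\begin{equation}\label{equal}
\P[K_j\neq\xi_j(x)\text{ for some }j]\leq\Big(1+\frac RT\Big)S(\ell+\delta)-\sum_{j\geq0}p_j(x)
\longrightarrow e^x-e^x=0\,.
\end{equation}

\medskip
\noindent{\it Step 4: the law of small numbers.}
The points $P_j:=(\kappa(\lambda_j+a),\,j\kappa h)$, $j\geq0$, are independent. Their counting
measure $\Pi_\beta$ satisfies
\begin{equation*}
\Pi_\beta(D(x,t))=\sum_{j\geq j_t}\xi_j(x)\,.
\end{equation*}
Our change of time scale maps $[jT,(j+1)T)$ onto $[j\kappa h,(j+1)\kappa h)$. So
$\nu_{\beta,x}[t,\infty)$ differs from $\sum_{j\geq j_t}K_j$ by at most $K_{j_t-1}$, with the
convention $K_{-1}=0$. By \eqref{equal} and the second part of \eqref{means}, for each $x$
and $t$,
\begin{equation*}
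\P\big[\nu_{\beta,x}[t,\infty)\neq\Pi_\beta(D(x,t))\big]\to0\,.
\end{equation*}
It is therefore enough to prove \eqref{fdd} with $\Pi_\beta(D(x,t))$ on the left.

Given finitely many quadrants, cut their union along their sides into disjoint rectangles
$A_1,\dots,A_r$, possibly unbounded. The indicator of each $A_i$ is a signed sum of at most four
indicators of quadrants. By \eqref{means}, the numbers $q_{ij}:=\P[P_j\in A_i]$ thus satisfy
$\sum_jq_{ij}\to\E[\Pi(A_i)]$ and $\sup_jq_{ij}\to0$. For $z_1,\dots,z_r\in[0,1]$, we get
\begin{equation*}
\E\prod_{i=1}^rz_i^{\Pi_\beta(A_i)}=\prod_{j\geq0}\Big(1-\sum_{i=1}^r(1-z_i)\,q_{ij}\Big)
\longrightarrow\exp\Big(-\sum_{i=1}^r(1-z_i)\,\E[\Pi(A_i)]\Big)\,.
\end{equation*}
The limit is the generating function of $(\Pi(A_i))_{i\leq r}$. This proves \eqref{fdd}.

For the second assertion, it suffices that $\int g\,d\nu_{\beta,x}$ converge in law to the
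corresponding Poisson integral for every bounded continuous $g\geq0$ \cite[Chapter 4]{Kal}.
By \eqref{fdd}, this holds for linear combinations of the functions $\mathbf 1_{[t,\infty)}$.
Choose such a combination that is within $\eps$ of $g$ on $[0,M)$ and vanishes on $[M,\infty)$.
The error on the integral is at most
\begin{equation*}
\eps\,\nu_{\beta,x}[0,\infty)+\|g\|_\infty\,\nu_{\beta,x}[M,\infty)\,.
\end{equation*}
By \eqref{fdd}, this bound converges in law to the same bound for the Poisson process, whose mean
is $e^x(\eps+\|g\|_\infty e^{-M})$. Letting $\eps\to0$ and $M\to\infty$ ends the proof. \qed

\appendix
\section{Proof of Lemma \ref{mean}}\label{appendix}

Let $V(y):=y^3/3+\ell y$, so that the drift in \eqref{riccati} is $-V'$ when $\beta=0$. The
function
\begin{equation*}
F(y):=2\int_{-\infty}^ydx\int_x^\infty e^{2V(x)-2V(z)}\,dz
\end{equation*}
is increasing. With $x=w-v/2$ and $z=w+v/2$, the exponent becomes $-2\ell v-2vw^2-v^3/6$.
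Integrating first over $w\in\R$, we see that $F(+\infty)$ is the right hand side of \eqref{FL}.
In particular $F$ is bounded and $F(-\infty)=0$. Differentiating twice gives
$\frac12F''-V'F'=-1$.

Stop $Z_\ell$ at time $\zeta$, with the value $-\infty$. By It\^o's formula,
$F(Z_\ell(t\wedge\zeta))+t\wedge\zeta$ is a local martingale on $[\eps,\infty)$ for each
$\eps>0$. It is bounded on bounded time intervals and tends to $F(+\infty)$ as $t\to0$. Therefore
\begin{equation*}
\E[t\wedge\zeta]+\E\big[F(Z_\ell(t))\,\mathbf 1_{\{\zeta>t\}}\big]=F(+\infty)\,.
\end{equation*}
This shows that $\zeta$ is almost surely finite, and \eqref{FL} follows on letting $t\to\infty$.
The monotonicity of $J$ is clear from \eqref{FL}.

For $\ell<0$, the substitution $v=|\ell|^{1/2}y$ gives
\begin{equation*}
\frac1{J(\ell)}=\sqrt{2\pi}\,|\ell|^{1/4}\int_0^\infty
\exp\Big(|\ell|^{3/2}\Big(2y-\frac{y^3}6\Big)\Big)\frac{dy}{\sqrt y}\,.
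\end{equation*}
On $\R_+$, the function $2y-y^3/6$ has a unique maximum at $y=2$, with value $8/3$ and second
derivative $-2$. By Laplace's method,
\begin{equation*}
J(\ell)\sim\frac{|\ell|^{1/2}}\pi\,e^{-\frac83|\ell|^{3/2}}
=\frac{d}{d\ell}\Big(\frac1{4\pi}\,e^{-\frac83|\ell|^{3/2}}\Big)
\qquad\text{as }\ell\to-\infty\,.
\end{equation*}
Integrating this equivalence gives \eqref{tail}. \qed

\end{document}
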